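\documentclass[a4paper,10pt]{article}
\usepackage[left=.9in,right=.9in,bottom=1.2in,top=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathbf{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Ddot}{\dot{\D}}
\newcommand{\squared}{\dot{\square}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}^{\F}}
\newcommand{\Bfr}{\mathfrak{B}}
\newcommand{\Ffr}{\mathfrak{F}}
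\newcommand{\Xfr}{\mathfrak{X}}
\newcommand{\ov}{\overline}
\newcommand{\qb}{\bar q}
\newcommand{\hb}{\bar h}
\newcommand{\gb}{\bar\gamma}
\newcommand{\pr}{\partial}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\dual}{{}^*}
\newcommand{\nabc}{{}^{(c)}\nabla}
\newcommand{\DDc}{{}^{(c)}\DD}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\etab}{\underline{\eta}}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\atrch}{{}^{(a)}\mathrm{tr}\chi}
\newcommand{\atrchb}{{}^{(a)}\mathrm{tr}\chib}
\newcommand{\BF}{{}^{(\F)}\!B}
\newcommand{\PF}{{}^{(\F)}\!P}
\newcommand{\rhoF}{{}^{(\F)}\!\rho}
\newcommand{\tho}{\text{\textup{\th}}}
\newcommand{\Rh}{\widehat R}
\newcommand{\Sh}{\widehat S}

\begin{document}

\title{\textbf{The generalized Regge-Wheeler system in Kerr-Newman spacetime:\\ a short derivation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
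\maketitle

\begin{abstract}
We give a short proof of Giorgi's theorem that linear perturbations of Kerr-Newman spacetime satisfy a coupled system of generalized Regge-Wheeler equations. We write the relations among the gauge-invariant quantities as four scalar first order equations, and obtain both wave equations from a single commutation formula. The argument covers the whole subextremal range, including zero charge, and gives the lower order terms in closed form. One assertion of the original statement needs a correction: its two potentials are both positive in the exterior region if and only if $|Q|\geq 2|a|$.
\end{abstract}

\tableofcontents

\section{Introduction}

The \textbf{Kerr-Newman metric} \cite{Newman} is a black hole solution of the \textbf{Einstein-Maxwell equations}
\begin{equation}\label{EM}
\operatorname{Ric}_{\mu\nu}=2\F_{\mu\lambda}\F_\nu{}^{\lambda}-\tfrac12\g_{\mu\nu}\F^{\alpha\beta}\F_{\alpha\beta},\qquad d\F=0,\qquad \D^\mu\F_{\mu\nu}=0,
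\end{equation}
with mass $M$, angular momentum $Ma$ and charge $Q$, where $a^2+Q^2<M^2$. The charge couples its gravitational and electromagnetic perturbations, which have been studied in two ways.
\begin{enumerate}
\item The \textit{mode analysis} starts from a system of four first order equations due to Chandrasekhar \cite[Section 111]{Chandra}. Second order reductions of this system were used in \cite{Mark,Dias} to compute quasinormal modes. Hintz \cite{Hintz} has recently separated it for $Q\neq0$ and proved mode stability on the real axis; see \cite{Motohashi} for the limit $Q\to0$.
\item The \textit{physical space analysis} applies a null derivative, the \textbf{Chandrasekhar transformation}, to turn Teukolsky equations into wave equations which admit energy estimates. This was done in Schwarzschild in \cite{DHR}, and in Kerr in \cite{DHR-Kerr,Ma}. In Kerr-Newman, Giorgi \cite[Theorem 7.3]{Giorgi} obtained a system of \textbf{generalized Regge-Wheeler equations}. A variant of it underlies the decay results of \cite{Giorgi-I,Giorgi-Wan}.
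\end{enumerate}
The purpose of this paper is to give a short proof of Giorgi's theorem.

\subsection{Why the known derivation is long}

The proof in \cite{Giorgi} is carried out in the tensorial formalism of \cite{GKS}, which was designed for the non-linear problem. There the null and the horizontal derivatives do not commute. The commutator of each Teukolsky operator with the Chandrasekhar operator is split into six groups of terms, and the reality of the potentials and of the lower order coefficients is then checked separately. These computations fill three appendices.

In the linear problem, an operator acting on a quantity which vanishes in the background can be evaluated in Boyer-Lindquist coordinates. With suitable weights the radial and angular derivatives commute, and almost all of those commutators disappear.

\subsection{A shorter route}

Set $q=r+ia\cos\theta$. The proof has three ingredients, and uses no decomposition in modes.

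\subsubsection{The first order system}

We derive four scalar first order equations for the gauge-invariant quantities $A,\Bfr,\Ffr,\Xfr$ from the Geroch-Held-Penrose (GHP) equations. The quantity $\Bfr$ goes back to Lee \cite{Lee}, while $\Ffr$, $\Xfr$ and a tensorial form of the four equations are in \cite[Section 5]{Giorgi}. In the gauge $\phi_0=0$, which requires $Q\neq0$, they are Chandrasekhar's equations, and our operators and weights are essentially his.

\subsubsection{The Teukolsky equations}

Cross-differentiation, as in \cite{Teukolsky,Chandra,Mark}, gives the Teukolsky equations for $\Bfr$ and $\Ffr$ in a few lines. In our variables their right hand sides already contain the exact coupling operators of the final system.

\subsubsection{The generalized Regge-Wheeler equations}

We commute the Teukolsky operator of arbitrary spin with a null derivative shifted by a function $\gamma$, following the scalar approach used in Kerr in \cite{DHR-Kerr,Ma}. The potential and the angular derivative so produced are \emph{linear} in $\gamma$. The two transformations of \cite{Giorgi} correspond to $\gamma_1=r/|q|^2$ and $\gamma_2=2/q-1/\qb$, and the reality of both potentials and both angular coefficients comes from the identity
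\begin{equation}\label{key}
\gamma_2+\frac{3}{\qb}=4\gamma_1\in\mathbb R.
\end{equation}
We obtain the following, which is stated in full as Theorem \ref{main}.

\begin{theorem}[Giorgi]\label{thm-intro}
In a linear perturbation of Kerr-Newman spacetime, the Chandrasekhar transforms $\pf$ of $\Bfr$ and $\qf$ of $\Ffr$ satisfy
\begin{align*}
\squared_1\pf-i\frac{2a\cos\theta}{|q|^2}\nabla_t\pf-V_1\pf&=4Q^2\frac{\qb^3}{|q|^5}\,\ov\DD\cdot\qf+\textup{l.o.t.},\\
\squared_2\qf-i\frac{4a\cos\theta}{|q|^2}\nabla_t\qf-V_2\qf&=-\frac12\frac{q^3}{|q|^5}\Big(\DD\hot\pf-\frac32(H-\Hb)\hot\pf\Big)+\textup{l.o.t.},
\end{align*}
with explicit real potentials $V_1,V_2$, and lower order terms which vanish for $a=0$.
\end{theorem}

The theorem and the choice of $\pf,\qf$ are due to Giorgi. Our contribution is the proof, which uses none of the lemmas of \cite{Giorgi}. We prove every assertion of \cite[Theorem 7.3]{Giorgi}, with one necessary change. There the potentials are called positive, with no restriction on the parameters. The formulas given there for $V_1,V_2$ are correct, but these functions can be negative near the poles of the horizon. We prove positivity in the exact range where it is true.

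\medskip
Sections \ref{sec-formalism} and \ref{sec-KN} contain the formalism, the background and the linearized equations. The first order system is derived in Section \ref{sec-gauge}, the Teukolsky equations in Section \ref{sec-Teuk}, and the main theorem in Section \ref{sec-RW}. Three elementary lemmas on the background are proved in Appendix \ref{app}.

\section{The formalism}\label{sec-formalism}

\subsection{Horizontal tensors and complex notations}

We use the conventions of \cite{Giorgi}. Let $e_3,e_4$ be null vectors with $\g(e_3,e_4)=-2$, and let $e_1,e_2$ be an oriented orthonormal basis of their orthogonal complement, the horizontal space. Projecting the Levi-Civita connection $\D$ gives a connection $\Ddot$ on horizontal tensors. We write $\nabla_3,\nabla_4,\nabla_a,\nabla_t$ for $\Ddot$ along $e_3,e_4,e_a,\pr_t$, and $\squared_s=\g^{\mu\nu}\Ddot_\mu\Ddot_\nu$ on $s$-tensors.

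The complexification of a real one-form or symmetric traceless 2-tensor $f$ is $f+i\dual f$, where $\dual f_a=\in_{ab}f_b$ acts on the first index. These tensors form the spaces $\sk_1(\mathbb C)$ and $\sk_2(\mathbb C)$. An element $\Psi\in\sk_s(\mathbb C)$ is determined by its \textit{first component} $\psi=\Psi_{1\dots1}$, a scalar of \textit{spin} $s$, because $\Psi_{21\dots1}=-i\psi$. Hence
\begin{equation}\label{conn}
(\Ddot_X\Psi)_{1\dots1}=X\psi+is\Lambda(X)\psi,\qquad \Lambda(X):=\g(\D_Xe_1,e_2).
\end{equation}
We set $(\xi\hot\eta)_{ab}=\frac12(\xi_a\eta_b+\xi_b\eta_a-\delta_{ab}\,\xi\cdot\eta)$ and $\DD=\nabla+i\dual\nabla$. For $F,F'\in\sk_1(\mathbb C)$ and $\Psi\in\sk_2(\mathbb C)$,
\[
(F\hot F')_{11}=F_1F'_1,\qquad (\ov F\cdot\Psi)_1=2\ov F_1\Psi_{11},
\]
and the same holds with $\DD$ in place of $F$.

The Ricci coefficients are
\begin{gather*}
\chi_{ab}=\g(\D_ae_4,e_b),\qquad \eta_a=\tfrac12\g(\D_3e_4,e_a),\qquad \xi_a=\tfrac12\g(\D_4e_4,e_a),\\
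\omega=\tfrac14\g(\D_4e_4,e_3),\qquad \zeta_a=\tfrac12\g(\D_ae_4,e_3),
\end{gather*}
and underlining exchanges $e_3$ with $e_4$. Let $\atrch=\chi_{12}-\chi_{21}$, let $\hat\chi$ be the symmetric traceless part of $\chi$, and let $\W$ be the Weyl tensor. The complexifications of $\hat\chi,\eta,\etab,\xi,\W_{a4b4},\frac12\W_{a434},\F_{a4}$ are denoted $\widehat X,H,\Hb,\Xi,A,B,\BF$. Finally,
\[
P=\tfrac14\W_{3434}+\tfrac i2\W_{1234},\qquad \PF=\tfrac12\F_{34}-i\F_{12},\qquad \rhoF=\Re(\PF).
\]
A tensor has \textit{conformal type} $c$ if it is multiplied by $\lambda^c$ under $(e_3,e_4)\mapsto(\lambda^{-1}e_3,\lambda e_4)$. On such a tensor we define
\[
\nabc_3=\nabla_3-2c\,\omb,\qquad \nabc_4=\nabla_4+2c\,\omega,\qquad \nabc=\nabla+c\,\zeta,\qquad \DDc=\nabc+i\dual\nabc.
\]

\subsection{Comparison with the GHP formalism}

We let $\tho,\tho',\eth,\eth'$ denote the action on first components of $\nabc_4$, $\nabc_3$, $\nabc_1+i\nabc_2$, $\nabc_1-i\nabc_2$. They change the type $(s,c)$ by $(0,1)$, $(0,-1)$, $(1,0)$, $(-1,0)$. We also set
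\begin{gather*}
\kappa=-\Xi_1,\qquad \sigma=-\widehat X_{11},\qquad \tau=-H_1,\qquad \tau'=-\ov{\Hb}_1,\\
\rho=-\tfrac12(\tr\chi+i\,\atrch),\qquad \rho'=-\tfrac12(\tr\chib-i\,\atrchb),\\
\Psi_0=A_{11},\qquad \Psi_1=B_1,\qquad \Psi_2=\ov P,\qquad \phi_0=\BF_1,\qquad \phi_1=\PF.
\end{gather*}
The types are $(1,1)$ for $\phi_0$ and $\Psi_1$, $(2,1)$ for $\sigma$, $(1,2)$ for $\kappa$, $(2,2)$ for $\Psi_0$, and $(0,0)$ for $\phi_1$ and $\Psi_2$.

These are the GHP quantities \cite{GHP} of the tetrad $(e_4,e_3,e_1+ie_2)/\sqrt2$, in signature $(-+++)$ and up to the overall sign of $\F$. The derivatives and spin coefficients have been multiplied by $\sqrt2$, and the curvature and Maxwell scalars by $2$. This scaling leaves the GHP equations unchanged, and the Einstein equation in \eqref{EM} reads $\Phi_{jk}=\phi_j\bar\phi_k$.

\section{The Kerr-Newman spacetime and its linear perturbations}\label{sec-KN}

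\subsection{The Kerr-Newman metric}

In Boyer-Lindquist coordinates $(t,r,\theta,\varphi)$, put
\begin{gather*}
u=ia\sin\theta,\qquad v=ia\cos\theta,\qquad q=r+v,\qquad \Sigma=|q|^2,\qquad \Delta=r^2-2Mr+a^2+Q^2,\\
K=(r^2+a^2)\pr_t+a\pr_\varphi,\qquad N=a\sin\theta\,\pr_t+\frac1{\sin\theta}\pr_\varphi .
\end{gather*}
We write $\Delta'=\pr_r\Delta$, and we constantly use
\begin{equation}\label{basic}
\pr_\theta\qb=-\pr_\theta q=u,\qquad \pr_\theta u=u\cot\theta=v,\qquad K-a\sin\theta\,N=\Sigma\,\pr_t .
\end{equation}
We work in the exterior $r>r_+$, where $r_+$ is the larger root of $\Delta$. Computations are done off the axis; the final equations are tensorial and extend to it by continuity. The metric is determined by its principal null frame
\[
e_4=\pr_r+\frac K\Delta,\qquad e_3=-\frac\Delta\Sigma\Big(\pr_r-\frac K\Delta\Big),\qquad e_1=\frac{\pr_\theta}{|q|},\qquad e_2=\frac N{|q|}.
\]
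In this frame $\kappa,\sigma,\phi_0,\phi_2,\Psi_0,\Psi_1$ vanish, and the standard values of the other quantities are
\begin{equation}\label{values}
\begin{gathered}
\rho=-e_4\log\qb,\qquad \rho'=-e_3\log\qb,\qquad \tau=\tau'=-e_1\log\qb,\qquad \zeta=-\etab,\\
\omega=0,\qquad 2\omb=-e_3\log\frac\Delta\Sigma,\qquad \phi_1=\frac Q{\qb^2},\qquad \Psi_2=\frac2{\qb^3}\Big(\frac{Q^2}q-M\Big).
\end{gathered}
\end{equation}
In particular $H_1=u/(|q|\qb)$, $\Hb_1=-u/(|q|q)$, $i\,\atrchb=2v\Delta/\Sigma^2$, and
\begin{equation}\label{phi1}
\tho\phi_1=2\rho\phi_1,\qquad \tho'\phi_1=2\rho'\phi_1,\qquad \eth\phi_1=2\tau\phi_1,\qquad \eth'\phi_1=2\tau'\phi_1 .
\end{equation}
We shall need the functions
\[
h=\frac q{\qb^2},\qquad \nu=3\qb^3\Psi_2=\frac{6Q^2}q-6M,\qquad \mu_\pm=\nu\pm2Q^2\hb,\qquad \gamma_1=\frac r\Sigma,\qquad \gamma_2=\frac2q-\frac1\qb,
\]
which satisfy
\begin{equation}\label{h}
h\hb=\frac1\Sigma,\qquad \pr_r\hb=-\gamma_2\hb,\qquad \gamma_2+\gb_2=2\gamma_1,\qquad \gb_2-\gamma_1=\frac{3v}\Sigma .
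\end{equation}

\subsection{The operators in Kerr-Newman spacetime}

On scalars of spin $s$, let $N_s=N+is\cot\theta$ and
\[
R_\pm=\pr_r\pm\frac K\Delta,\qquad S_\pm=\pr_\theta\pm iN_s .
\]
The operator $S_\pm$ changes the spin by $\pm1$, and in a product each factor uses the spin of its own argument. Each of $R_\pm$ commutes with each of $S_\pm$. For a function $w$ we write $[L]_w\psi=w^{-1}L(w\psi)$.

\begin{lemma}\label{lem-weights}
In Kerr-Newman, on scalars of type $(s,c)$ and for all real $m,n$,
\begin{align*}
\tho-m\rho-n\bar\rho&=[R_+]_w, & w&=q^{\,n-s/2}\,\qb^{\,m+s/2},\\
\tho'-m\rho'-n\bar\rho'&=-\Delta\Sigma^{-1}[R_-]_w, & w&=\Delta^c\,q^{\,n+s/2-c}\,\qb^{\,m-s/2-c},\\
\eth-m\tau-n\bar\tau'&=|q|^{-1}[S_+]_w, & w&=q^{\,n+s/2-c}\,\qb^{\,m+s/2},\\
\eth'-m\tau'-n\bar\tau&=|q|^{-1}[S_-]_w, & w&=q^{\,n-s/2}\,\qb^{\,m-s/2-c}.
\end{align*}
\end{lemma}

Next define $\RR=\pr_r\Delta\pr_r-K^2/\Delta$ and $\OO_s=\pr_\theta^2+\cot\theta\,\pr_\theta+N_s^2$. Expanding the products gives
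\begin{equation}\label{products}
R_\pm\Delta R_\mp=\RR\mp2r\pr_t,\qquad S_\mp S_\pm=\OO_s\pm(2v\pr_t+s).
\end{equation}
Our Regge-Wheeler and Teukolsky operators are, respectively,
\[
\WW_s=\RR+\OO_s-4sv\pr_t-s^2,\qquad \TT_s=\WW_s-\Delta'R_--4r\pr_t .
\]

\begin{lemma}\label{lem-wave}
On first components of tensors in $\sk_s(\mathbb C)$,
\[
\Sigma\,\squared_s-2sv\nabla_t=\WW_s+s^2\Omega,\qquad \Omega:=1+\frac{4v^2}\Sigma-\frac{3v^2(\Delta+u^2)}{\Sigma^2}.
\]
\end{lemma}

The first order system will involve the operators
\[
\Rh_\pm=R_\pm\pm\frac3\qb,\qquad \Sh_\pm=S_\pm\pm\frac{3u}\qb,\qquad E=\Delta^2\Rh_+\Delta^{-1}.
\]
Since $\Rh_\pm$ and $\Sh_\pm$ are the conjugates of $R_\pm$ and $S_\pm$ by $\qb^{\pm3}$, the first two of the following commutators vanish; the third is immediate from \eqref{basic}:
\begin{equation}\label{comm}
[E,\Sh_+]=0,\qquad [\Rh_-,\Sh_-]=0,\qquad [\Rh_-,\Sh_+]=-\frac{6u}{\qb^2}.
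\end{equation}
To a function $\gamma(r,\theta)$ we associate a function and a horizontal vectorfield, both linear in $\gamma$:
\[
U[\gamma]=-\Delta'\gamma-2\Delta\,\pr_r\gamma,\qquad Y[\gamma]=2(\pr_\theta\gamma)\,\pr_\theta+2a\sin\theta\,(\pr_r\gamma)\,N .
\]

\begin{lemma}\label{lem-factor}
On scalars of spin $1$, $1$ and $2$ respectively,
\begin{align}
\Delta\Big(R_++\frac1\qb\Big)\Big(R_--\frac1\qb\Big)+\Big(S_++\frac u\qb\Big)\Big(S_--\frac u\qb\Big)&=\TT_1,\label{fac0}\\
\Rh_-E+\Sh_-\Sh_++2h\nu&=\TT_1,\label{fac1}\\
\Rh_-E+\Sh_+\Sh_-+h\nu&=\TT_2-3U[1/\qb].\label{fac2}
\end{align}
\end{lemma}

The proofs of these three lemmas are in Appendix \ref{app}.

\subsection{Linear perturbations of Kerr-Newman}

\begin{definition}
A linear perturbation of Kerr-Newman is a solution of \eqref{EM}, with a null frame, in which terms quadratic in the deviation from Kerr-Newman and its principal frame are discarded.
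\end{definition}

Thus a coefficient or an operator acting on one of $\kappa,\sigma,\phi_0,\phi_2,\Psi_0,\Psi_1$ may be given its background value. We use the following standard equations; see \cite{GHP} and \cite[Section 4.12]{PR}. The discarded terms are those containing $\sigma\phi_2$, $\kappa\phi_2$, $\Phi_{00}$, $\Phi_{02}$, $\sigma\Phi_{10}$ or $\kappa\Phi_{12}$. We need two Maxwell equations,
\begin{equation}\label{Maxwell}
(\eth-2\tau)\phi_1=(\tho'-\rho')\phi_0,\qquad (\tho-2\rho)\phi_1=(\eth'-\tau')\phi_0,
\end{equation}
three Ricci identities,
\begin{align}
(\tho-\rho-\bar\rho)\sigma-(\eth-\tau-\bar\tau')\kappa&=\Psi_0,\label{Ric1}\\
\tho\tau-\tho'\kappa&=(\tau-\bar\tau')\rho+(\bar\tau-\tau')\sigma+\Psi_1+\phi_0\bar\phi_1,\label{Ric2}\\
\eth\rho-\eth'\sigma&=(\rho-\bar\rho)\tau+(\bar\rho'-\rho')\kappa-\Psi_1+\phi_0\bar\phi_1,\label{Ric3}
\end{align}
two Bianchi identities,
\begin{align}
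(\tho-4\rho)\Psi_1-(\eth'-\tau')\Psi_0&=-(3\Psi_2-2|\phi_1|^2)\kappa+(\tho-2\bar\rho)(\phi_0\bar\phi_1),\label{Bi1}\\
(\tho'-\rho')\Psi_0-(\eth-4\tau)\Psi_1&=(3\Psi_2+2|\phi_1|^2)\sigma+(\eth-2\bar\tau')(\phi_0\bar\phi_1),\label{Bi2}
\end{align}
and the commutator of $\tho$ and $\eth$ on a scalar of type $(0,0)$,
\begin{equation}\label{GHPcomm}
(\tho-\bar\rho)\eth\phi_1-(\eth-\bar\tau')\tho\phi_1=\sigma\eth'\phi_1-\kappa\tho'\phi_1 .
\end{equation}

\section{Gauge-invariant quantities and their relations}\label{sec-gauge}

Besides $A$, the gauge-invariant quantities of \cite{Giorgi} are
\begin{gather*}
\Bfr=2\,\PF B-3\ov P\,\BF,\qquad \Ffr=-\tfrac12\DDc\hot\BF-\tfrac32H\hot\BF+\PF\widehat X,\\
\Xfr=\nabc_4\BF+\tfrac32(\tr\chi+i\,\atrch)\BF-2\,\PF\,\Xi .
\end{gather*}
They have types $(1,1)$, $(2,1)$, $(1,2)$, and first components
\[
\Bfr_1=2\phi_1\Psi_1-3\Psi_2\phi_0,\qquad -2\Ffr_{11}=(\eth-3\tau)\phi_0+2\phi_1\sigma,\qquad \Xfr_1=(\tho-3\rho)\phi_0+2\phi_1\kappa .
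\]
Their invariance under infinitesimal null rotations will not be used. We rescale them as
\begin{equation}\label{vars}
b=-\Delta q^{-\frac12}\qb^{\frac72}\Bfr_1,\qquad f=-2\Delta\qb\,\Ffr_{11},\qquad x=\Delta^2q^{-\frac12}\qb^{\frac12}\Xfr_1,\qquad \alpha=2\Delta^2q^{-1}\qb^3\phi_1A_{11}.
\end{equation}

\begin{proposition}\label{prop-first}
Every linear perturbation of Kerr-Newman satisfies
\begin{align}
Eb&=-\Sh_-\alpha+\mu_-x, & Ef&=\Sh_+x+h\alpha,\label{first-E}\\
\Rh_-\alpha&=\Sh_+b-\mu_+f, & \Rh_-x&=-\Sh_-f-2hb.\label{first-R}
\end{align}
\end{proposition}

\begin{proof}
Multiply \eqref{Ric1}, \eqref{Bi1} and \eqref{Bi2} by $2\phi_1$ and use \eqref{phi1}:
\begin{align}
(\tho-3\rho-\bar\rho)(2\phi_1\sigma)-(\eth-3\tau-\bar\tau')(2\phi_1\kappa)&=2\phi_1\Psi_0,\label{a}\\
(\tho-6\rho)(2\phi_1\Psi_1)-(\eth'-3\tau')(2\phi_1\Psi_0)&=-(3\Psi_2-2|\phi_1|^2)\,2\phi_1\kappa+2|\phi_1|^2\tho\phi_0,\label{b}\\
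(\tho'-3\rho')(2\phi_1\Psi_0)-(\eth-6\tau)(2\phi_1\Psi_1)&=(3\Psi_2+2|\phi_1|^2)\,2\phi_1\sigma+2|\phi_1|^2\eth\phi_0.\label{c}
\end{align}
For a fourth equation we eliminate $\phi_1$ from the left hand sides of \eqref{Maxwell}, as in \cite{Teukolsky}. In the perturbed spacetime, \eqref{GHPcomm} gives
\begin{multline*}
(\tho-2\rho-\bar\rho)(\eth-2\tau)\phi_1-(\eth-2\tau-\bar\tau')(\tho-2\rho)\phi_1\\
=\sigma\eth'\phi_1-\kappa\tho'\phi_1-2\phi_1\big(\tho\tau-\eth\rho-\bar\rho\tau+\bar\tau'\rho\big).
\end{multline*}
By the difference of \eqref{Ric2} and \eqref{Ric3}, the last bracket is $(\tho'+\rho'-\bar\rho')\kappa-(\eth'+\tau'-\bar\tau)\sigma+2\Psi_1$. Using \eqref{Maxwell} on the left and \eqref{phi1} on the right, we obtain
\begin{multline}\label{d}
\big[(\tho-2\rho-\bar\rho)(\tho'-\rho')-(\eth-2\tau-\bar\tau')(\eth'-\tau')\big]\phi_0\\
=-(\tho'-\bar\rho')(2\phi_1\kappa)+(\eth'-\bar\tau)(2\phi_1\sigma)-4\phi_1\Psi_1 .
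\end{multline}
Every term of \eqref{a}--\eqref{d} is linear in a quantity which vanishes in the background, so Lemma \ref{lem-weights} applies. With
\[
\phi=\Delta q^{-\frac12}\qb^{\frac12}\phi_0,\qquad \beta=2\Delta q^{-\frac12}\qb^{\frac72}\phi_1\Psi_1,\qquad \tilde\sigma=2\Delta\qb\,\phi_1\sigma,\qquad \tilde\kappa=2\Delta^2q^{-\frac12}\qb^{\frac12}\phi_1\kappa,
\]
it shows first that
\begin{equation}\label{subst}
b=\nu\phi-\beta,\qquad f=\Sh_+\phi+\tilde\sigma,\qquad x=E\phi+\tilde\kappa .
\end{equation}
Now multiply \eqref{a}--\eqref{d} by $\Delta^2\qb$, $\Delta^2q^{-1/2}\qb^{7/2}$, $\Delta\qb^4$ and $\Delta q^{1/2}\qb^{3/2}$ respectively. Using $\pr_r\nu=-6Q^2\hb/\qb$ and $\pr_\theta\nu=6Q^2\hb u/\qb$, and \eqref{fac0} for the last equation, they become
\begin{align*}
E\tilde\sigma-\Sh_+\tilde\kappa&=h\alpha,\\
E\beta-\Sh_-\alpha&=-\mu_-\tilde\kappa+2Q^2\hb\,E\phi+\Delta(\pr_r\nu)\phi,\\
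-\Rh_-\alpha-\Sh_+\beta&=\mu_+\tilde\sigma+2Q^2\hb\,\Sh_+\phi-(\pr_\theta\nu)\phi,\\
-\TT_1\phi&=\Rh_-\tilde\kappa+\Sh_-\tilde\sigma-2h\beta .
\end{align*}
Substitute for $\beta,\tilde\sigma,\tilde\kappa$ from \eqref{subst}. The terms in $\phi$ cancel in the first equation because $[E,\Sh_+]=0$, in the next two because $[E,\nu]=\Delta\pr_r\nu$ and $[\Sh_+,\nu]=\pr_\theta\nu$, and in the last by \eqref{fac1}. What remains is \eqref{first-E}--\eqref{first-R}.
\end{proof}

\section{The system of Teukolsky equations}\label{sec-Teuk}

Define
\[
G_-=S_--\frac u\qb+\frac uq,\qquad G_+=S_+-\frac u\qb-\frac{2u}q,\qquad J=3U[1/\qb]-\frac{2Q^2}\Sigma .
\]
Equivalently,
\begin{equation}\label{G}
G_-=\Sh_-+u\Big(\frac2\qb+\frac1q\Big),\qquad G_+=\Sh_+-2u\Big(\frac2\qb+\frac1q\Big).
\end{equation}

\begin{proposition}\label{prop-Teuk}
Every linear perturbation of Kerr-Newman satisfies
\begin{align}
\TT_1b&=\frac{4Q^2}\Sigma b+4Q^2\hb\,\big(G_-f-\gb_2x\big),\label{T1}\\
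\TT_2f&=Jf-hG_+b-\frac{6u}{\qb^2}x-h\gb_2\alpha.\label{T2}
\end{align}
\end{proposition}

\begin{proof}
Apply $\Rh_-$ to the two equations \eqref{first-E}, commute with \eqref{comm}, and insert \eqref{first-R}:
\begin{align*}
\big(\Rh_-E+\Sh_-\Sh_++2h\mu_-\big)b&=(\mu_+-\mu_-)\Sh_-f+(\pr_\theta\mu_+)f+(\pr_r\mu_-)x,\\
\big(\Rh_-E+\Sh_+\Sh_-+h\mu_+\big)f&=-h\Sh_+b-2(\pr_\theta h)b-6u\qb^{-2}x+(\pr_rh)\alpha .
\end{align*}
Since $h\mu_\pm=h\nu\pm2Q^2/\Sigma$, the operators on the left are $\TT_1-4Q^2/\Sigma$ and $\TT_2-J$, by \eqref{fac1} and \eqref{fac2}. On the right we use \eqref{G}, $\mu_+-\mu_-=4Q^2\hb$ and
\[
\pr_\theta\mu_+=4Q^2\hb u\Big(\frac2\qb+\frac1q\Big),\quad \pr_r\mu_-=-4Q^2\hb\gb_2,\quad \pr_\theta h=-hu\Big(\frac2\qb+\frac1q\Big),\quad \pr_rh=-h\gb_2.\qedhere
\]
\end{proof}

\section{The system of generalized Regge-Wheeler equations}\label{sec-RW}

\subsection{The invariant quantities $\pf$ and $\qf$}

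Following \cite{Giorgi}, we define the tensors of conformal type $0$
\begin{align*}
\pf&=q^{\frac12}\qb^{\frac92}\Big(\nabc_3\Bfr+\big(2\tr\chib-\tfrac52i\,\atrchb\big)\Bfr\Big)\in\sk_1(\mathbb C),\\
\qf&=q\qb^2\Big(\nabc_3\Ffr+\big(\tr\chib-3i\,\atrchb\big)\Ffr\Big)\in\sk_2(\mathbb C),
\end{align*}
and we denote $p=\pf_1$ and $y=2\qf_{11}$. The operators in brackets are $\tho'-\frac92\rho'+\frac12\bar\rho'$ and $\tho'-4\rho'+2\bar\rho'$. Lemma \ref{lem-weights} gives $p=|q|R_-(b/|q|)$ and $y=\hb^{-1}R_-(\hb f)$, that is,
\begin{equation}\label{py}
p=\Pi_1b,\qquad y=\Pi_2f,\qquad \Pi_s:=R_--\gamma_s .
\end{equation}

\subsection{Statement of the main theorem and remarks}

\begin{theorem}\label{main}
Let $a^2+Q^2<M^2$. In every linear perturbation of Kerr-Newman spacetime,
\begin{align}
\squared_1\pf-i\frac{2a\cos\theta}{|q|^2}\nabla_t\pf-V_1\pf&=4Q^2\frac{\qb^3}{|q|^5}\,\ov\DD\cdot\qf+L_\pf,\label{RW1}\\
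\squared_2\qf-i\frac{4a\cos\theta}{|q|^2}\nabla_t\qf-V_2\qf&=-\frac12\frac{q^3}{|q|^5}\Big(\DD\hot\pf-\frac32(H-\Hb)\hot\pf\Big)+L_{\qf},\label{RW2}
\end{align}
with the following properties.
\begin{itemize}
\item The potentials are the \textbf{real} functions
\begin{equation}\label{V}
V_1=\frac{r^2(\Delta+3a^2\sin^2\theta)}{|q|^6}+\frac{5Q^2-2a^2}{|q|^4},\qquad V_2=\frac{4r^2(\Delta+3a^2\sin^2\theta)}{|q|^6}+\frac{2Q^2-8a^2}{|q|^4}.
\end{equation}
In particular $V_1=-\frac14\tr\chi\,\tr\chib+5\,\rhoF^2+O(a^2r^{-4})$ and $V_2=-\tr\chi\,\tr\chib+2\,\rhoF^2+O(a^2r^{-4})$.
\item $V_1$ is \textbf{positive} throughout $r>r_+$ if and only if $5Q^2\geq2a^2$, and $V_2$ if and only if $Q^2\geq4a^2$. For all parameters, both are positive at the exterior points where $\Delta\geq4a^2$.
\item The lower order terms are
\begin{align*}
L_\pf&=q^{\frac12}\qb^{\frac92}\Big[-Z^\Bfr_a\cdot\nabc\Bfr+Z_0\Bfr+2|\PF|^2\big(Y^\Ffr_a\,\ov{\DDc}\cdot\Ffr+Y^\Ffr_0\cdot\Ffr+Y^\Xfr_0\Xfr\big)\Big],\\
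L_{\qf}&=q\qb^2\Big[W^\Ffr_4\,\nabc_4\Ffr+W^\Ffr_a\cdot\nabc\Ffr+W^\Xfr_a\,\DDc\hot\Xfr+W^\Bfr_a\,\DDc\hot\Bfr\\
&\hspace{4em}+W^\Ffr_0\Ffr+W^\Bfr_0\hot\Bfr+W^\Xfr_0\hot\Xfr\Big].
\end{align*}
The coefficients of the derivatives are the \textbf{real} one-forms and functions
\[
Z^\Bfr_a=-\tfrac14W^\Ffr_a=\frac{2\Delta}{|q|^4}\Re(qH),\qquad W^\Ffr_4=2W^\Xfr_a=-2(\atrchb)^2,
\]
and the \textbf{imaginary} functions $W^\Bfr_a=\frac34i\,\atrchb$ and $Y^\Ffr_a=-3i\,\atrchb$. Moreover $Z_0,Y^\Xfr_0,W^\Ffr_0$ are smooth complex functions and $Y^\Ffr_0,W^\Bfr_0,W^\Xfr_0$ are smooth complex one-forms. All these coefficients vanish for $a=0$.
\end{itemize}
\end{theorem}

We compare this with \cite[Theorem 7.3]{Giorgi}.
\begin{enumerate}
\item Our $Z_0$, $W^\Ffr_a$ and $W^\Ffr_0$ are written there as $2|\PF|^2Y^\Bfr_0-Z^\Bfr_0$, $W^\Ffr_a-Z^\Ffr_a$ and $W^\Ffr_0-Z^\Ffr_0$. Only these combinations enter the equations.
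\item The potentials are the same as there, because
\[
r^2(\Delta+3a^2\sin^2\theta)-2a^2|q|^2=r^4-2Mr^3+(2-3\cos^2\theta)a^2r^2+Q^2r^2-2a^4\cos^2\theta .
\]
\item The unrestricted positivity stated there is false. For $a=M/2$ and $Q=M/4$, both potentials are negative near the poles of the horizon. The energy argument of \cite[Section 7.4]{Giorgi} invokes positivity only for small $|a|$, where it does hold if $Q\neq0$ is fixed.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}}

We prove one commutation formula, apply it to \eqref{T1} and \eqref{T2}, and translate the result back to tensors.

\subsubsection{The commutation formula}

\begin{lemma}\label{lem-comm}
Let $\gamma(r,\theta)$ satisfy $\pr_r(\Sigma\gamma)=1$, and let $\Pi=R_--\gamma$. Then, for every spin $s$,
\[
\WW_s\Pi=\Pi\,\TT_s+U[\gamma]\,\Pi-Y[\gamma]+z[\gamma],\qquad z[\gamma]:=\gamma\,U[\gamma]-\Sigma\,\square_\g\gamma .
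\]
\end{lemma}

\begin{proof}
The operator $\mathcal S=\OO_s-4sv\pr_t-s^2$ commutes with $R_-$. By \eqref{products},
\[
\TT_s=\Delta R_+R_--2r\pr_t+\mathcal S,\qquad \WW_s=R_-\Delta R_+-2r\pr_t+\mathcal S,
\]
and therefore $\WW_sR_-=R_-\TT_s+2\pr_t$. On the other hand, the Leibniz rule and $\Delta\pr_r=\Delta R_-+\Sigma\pr_t+a\sin\theta\,N$ give
\begin{align*}
\WW_s\gamma&=\gamma\big(\TT_s+\Delta'R_-+4r\pr_t\big)+2(\pr_r\gamma)\Delta\pr_r+2(\pr_\theta\gamma)\pr_\theta+\Sigma\,\square_\g\gamma\\
&=\gamma\TT_s-U[\gamma]R_-+2\pr_r(\Sigma\gamma)\,\pr_t+Y[\gamma]+\Sigma\,\square_\g\gamma .
\end{align*}
Subtract the two identities and write $R_-=\Pi+\gamma$.
\end{proof}

The lemma applies to $\Pi_1$ and $\Pi_2$, since $\Sigma\gamma_1=r$ and $\Sigma\gamma_2=r-3v$. From now on we write $U=U[\gamma_1]$ and $Y=Y[\gamma_1]$. Both are real.

\subsubsection{The wave equations for $p$ and $y$}

From \eqref{basic} and \eqref{h} we have
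\begin{gather*}
\Pi_1\hb=\hb(\Pi_2-\gamma_1),\qquad \Pi_2h=h(\Pi_1-\gamma_1),\\
[\Pi_2,G_-]=u\Big(\frac1{q^2}+\frac2{\qb^2}\Big),\qquad [\Pi_1,G_+]=\frac u2\Big(\frac5{q^2}+\frac1{\qb^2}\Big),\\
\pr_r\gb_2+\gb_2\Big(\frac3\qb-\gamma_1-\gamma_2\Big)=\frac{v(10q-7\qb)}{\Sigma^2},\qquad \pr_r\gb_2+\gb_2\Big(\frac3\qb-2\gamma_1\Big)=\frac{8v^2}{\Sigma^2}.
\end{gather*}
Apply $\Pi_1$ to the three terms on the right of \eqref{T1}, using \eqref{py} and \eqref{first-R}:
\begin{align*}
\Pi_1(\Sigma^{-1}b)&=\Sigma^{-1}(p-2\gamma_1b),\\
\Pi_1(\hb G_-f)&=\hb\Big[G_-y-\gamma_1G_-f+u\Big(\frac1{q^2}+\frac2{\qb^2}\Big)f\Big],\\
-\Pi_1(\hb\gb_2x)&=\hb\Big[\gb_2\big(\Sh_-f+2hb\big)-\frac{v(10q-7\qb)}{\Sigma^2}x\Big].
\end{align*}
We add these with the factor $4Q^2$, replace $\Sh_-$ by \eqref{G}, and use $\gb_2-\gamma_1=3v/\Sigma$. Lemma \ref{lem-comm} yields
\begin{equation}\label{Wp}
\WW_1p=\Big(U+\frac{4Q^2}\Sigma\Big)p+4Q^2\hb\,G_-y+\ell_1,
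\end{equation}
where
\begin{align*}
\ell_1&=-Yb+z_1b+4Q^2\hb\Big[\frac{3v}\Sigma G_-f+2u\Big(\frac1{q^2}-\frac1{\qb^2}\Big)f-\frac{v(10q-7\qb)}{\Sigma^2}x\Big],\\
z_1&=z[\gamma_1]+\frac{24Q^2v}{\Sigma^2}.
\end{align*}
In the same way, apply $\Pi_2$ to the four terms on the right of \eqref{T2}:
\begin{align*}
\Pi_2(Jf)&=Jy+(\pr_rJ)f,\\
-\Pi_2(hG_+b)&=-h\Big[G_+p-\gamma_1G_+b+\frac u2\Big(\frac5{q^2}+\frac1{\qb^2}\Big)b\Big],\\
-\Pi_2\Big(\frac{6u}{\qb^2}x\Big)&=\frac{6u}{\qb^2}\Big[\Sh_-f+2hb-\frac{4v}\Sigma x\Big],\\
-\Pi_2(h\gb_2\alpha)&=-h\Big[\gb_2\big(\Sh_+b-\mu_+f\big)+\frac{8v^2}{\Sigma^2}\alpha\Big].
\end{align*}
Since $Y[1/\qb]=-2u\qb^{-2}(\pr_\theta-iN)$, the angular derivative in the third line is
\[
\frac{6u}{\qb^2}\Sh_-f=-3Y[1/\qb]f+\Big(\frac{12v}{\qb^2}-\frac{18u^2}{\qb^3}\Big)f .
\]
This is where \eqref{key} enters. Adding the terms of Lemma \ref{lem-comm}, the operators acting on $y$ and on $f$ are, by linearity,
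\[
U[\gamma_2]+J=4U-\frac{2Q^2}\Sigma,\qquad -Y[\gamma_2]-3Y[1/\qb]=-4Y .
\]
Replacing $\Sh_+$ by \eqref{G}, we conclude that
\begin{equation}\label{Wy}
\WW_2y=\Big(4U-\frac{2Q^2}\Sigma\Big)y-hG_+p+\ell_2,
\end{equation}
where
\begin{align*}
\ell_2&=-4Yf+z_2f-h\Big[\frac{3v}\Sigma G_+b+\frac u2\Big(\frac1{q^2}-\frac7{\qb^2}\Big)b+\frac{8v^2}{\Sigma^2}\alpha\Big]-\frac{24uv}{\qb^2\Sigma}x,\\
z_2&=z[\gamma_2]+\pr_rJ+h\gb_2\mu_++\frac{12v}{\qb^2}-\frac{18u^2}{\qb^3}.
\end{align*}

\subsubsection{The coupling terms and the potentials}

Lemma \ref{lem-weights} with $c=0$ gives
\[
G_-y=|q|\,\big(\ov\DD\cdot\qf\big)_1,\qquad G_+p=|q|\,\Big(\DD\hot\pf-\frac32(H-\Hb)\hot\pf\Big)_{11},
\]
and $h/|q|=q^3/|q|^5$. By Lemma \ref{lem-wave}, equations \eqref{Wp} and \eqref{Wy}, divided by $\Sigma$ and $2\Sigma$, are therefore the first components of \eqref{RW1} and \eqref{RW2}, with
\[
\Sigma V_1=U+\Omega+\frac{4Q^2}\Sigma,\qquad \Sigma V_2=4(U+\Omega)-\frac{2Q^2}\Sigma,\qquad (L_\pf)_1=\frac{\ell_1}\Sigma,\qquad (L_{\qf})_{11}=\frac{\ell_2}{2\Sigma}.
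\]
Using $\Sigma=r^2-v^2$, $r\Delta'=\Delta+r^2-a^2-Q^2$ and $u^2+v^2=-a^2$, we compute
\begin{align*}
\Sigma^2(U+\Omega)&=-r\Delta'\Sigma+2\Delta(r^2+v^2)+\Sigma^2+4v^2\Sigma-3v^2(\Delta+u^2)\\
&=r^2(\Delta-3u^2)+(Q^2-2a^2)\Sigma .
\end{align*}
This proves \eqref{V}. The expansions in $a$ follow from $-\frac14\tr\chi\,\tr\chib=r^2\Delta/\Sigma^3$ and $\rhoF^2=Q^2/\Sigma^2+O(a^2r^{-4})$.

In each formula of \eqref{V}, the first term is positive for $r>r_+$ and tends to zero as $(r,\theta)\to(r_+,0)$. So each potential is positive throughout the exterior exactly when its second term is non-negative. Finally $\Sigma<2r^2$ in the exterior, so that $\Delta\geq4a^2$ implies $r^2\Delta>2a^2\Sigma$, and then $V_1,V_2>0$.

\subsubsection{The lower order terms}

The components of $Y$ satisfy $Y_1+iY_2=2|q|(\pr_\theta\gamma_1+u\,\pr_r\gamma_1)=-2qH_1$. Hence $Y=-2\Re(qH)$. Let $\equiv$ denote equality up to undifferentiated terms in $\Bfr,\Ffr,\Xfr$. By \eqref{vars}, \eqref{first-E} and Lemma \ref{lem-weights},
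\begin{equation}\label{convert}
\begin{gathered}
Yb\equiv-\Delta q^{-\frac12}\qb^{\frac72}\big(Y\cdot\nabc\Bfr\big)_1,\qquad Yf\equiv-2\Delta\qb\,\big(Y\cdot\nabc\Ffr\big)_{11},\\
G_+b\equiv-\Delta\qb^4\big(\DDc\hot\Bfr\big)_{11},\qquad G_-f\equiv-\Delta\qb|q|\big(\ov{\DDc}\cdot\Ffr\big)_1,\\
h\alpha=Ef-\Sh_+x\equiv-\Delta^2\qb\,\big(2\,\nabc_4\Ffr+\DDc\hot\Xfr\big)_{11}.
\end{gathered}
\end{equation}
Inserting these in $\ell_1/\Sigma$ and $\ell_2/(2\Sigma)$, with $|\PF|^2=Q^2/\Sigma^2$, we read off
\[
Z^\Bfr_a=-\tfrac14W^\Ffr_a=-\frac\Delta{\Sigma^2}Y,\qquad Y^\Ffr_a=-\frac{6v\Delta}{\Sigma^2},\qquad W^\Bfr_a=\frac{3v\Delta}{2\Sigma^2},\qquad W^\Ffr_4=2W^\Xfr_a=\frac{8v^2\Delta^2}{\Sigma^4}.
\]
Since $i\,\atrchb=2v\Delta/\Sigma^2$, these are the stated values.

It remains to examine the undifferentiated terms. Call a function \textit{regular} if it is a polynomial in $M,Q,a,r,v,q^{\pm1/2},\qb^{\pm1/2}$. Such a function is smooth up to the axis, and $u^2,z_1,z_2$ are regular by \eqref{basic}. A regular multiple of $u$ is the first component of a regular multiple of $H$, and also of $\ov H$.

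The terms omitted in the first line of \eqref{convert} come from $Y(q)$, $Y(\qb)$, $\zeta(Y)$ and $\Lambda(Y)=2a(r^2+a^2)\cos\theta\,\pr_r\gamma_1/\Sigma$; see \eqref{Lambda} below. These functions are regular and vanish for $a=0$. In the other two lines, and in $\ell_1,\ell_2$ themselves, a coefficient is a regular multiple of $u$ if it changes the spin and is regular otherwise. All terms of $\ell_1$ in $f$ and $x$ carry the factor $Q^2$. So $L_\pf$ and $L_{\qf}$ have the stated form, with smooth coefficients.

Apart from $z_1b$ and $z_2f$, every term of $\ell_1,\ell_2$ contains $u$, $v$ or $Y$, and so vanishes for $a=0$. For $a=0$ we also have $\gamma_1=\gamma_2=1/r$ and
\[
r^2\square_\g\frac1r=-\pr_r\frac\Delta{r^2}=\frac1r\,U[1/r],\qquad J=-\frac{6M}r+\frac{4Q^2}{r^2},\qquad h\gb_2\mu_+=\frac{8Q^2}{r^3}-\frac{6M}{r^2}=-\pr_rJ .
\]
Thus $z[\gamma_1]=z[\gamma_2]=0$ and $z_1=z_2=0$. This completes the proof of Theorem \ref{main}. \qed

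\appendix

\section{Explicit computations}\label{app}

\subsection{Proof of Lemma \ref{lem-weights}}

The brackets $[e_4,e_1]$ and $[e_3,e_1]$ have no $e_2$ component, so $\Lambda(e_4)=\chi_{12}=\frac12\atrch$ and $\Lambda(e_3)=\frac12\atrchb$. Also $\Lambda(e_a)=-\g([e_1,e_2],e_a)$, which we evaluate with $\pr_\theta N=-\cot\theta\,N+2a\cos\theta\,\pr_t$ and \eqref{basic}. This gives $\Lambda(e_1)=0$ and
\begin{equation}\label{Lambda}
\begin{gathered}
i\Lambda(e_4)=\frac v\Sigma=\frac12e_4\log\frac\qb q,\qquad i\Lambda(e_3)=\frac{v\Delta}{\Sigma^2}=\frac12e_3\log\frac q\qb,\\
\Lambda(e_2)=\frac{r^2+a^2}{|q|^3}\cot\theta=e_1\log\frac{\sin\theta}{|q|}.
\end{gathered}
\end{equation}
By \eqref{values}, $\zeta_1+i\zeta_2=-e_1\log q$. Therefore \eqref{conn} yields
\begin{align*}
\tho&=e_4+\tfrac s2\,e_4\log(\qb/q), & \tho'&=e_3+\tfrac s2\,e_3\log(q/\qb)+c\,e_3\log(\Delta/\Sigma),\\
|q|\,\eth&=S_++\pr_\theta\big(s\log|q|-c\log q\big), & |q|\,\eth'&=S_--\pr_\theta\big(s\log|q|+c\log\qb\big).
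\end{align*}
This is the case $m=n=0$. By \eqref{values}, the terms in $m$ and $n$ multiply each weight by $\qb^mq^n$. \qed

\subsection{Proof of Lemma \ref{lem-wave}}

By \eqref{conn} and \eqref{Lambda}, on first components $\Ddot_{\pr_r}=\pr_r$, $\Ddot_{\pr_\theta}=\pr_\theta$ and
\[
\Ddot_K=K+\frac{sv}\Sigma\Delta,\qquad \Ddot_N=N_s+\frac{sv}\Sigma\,a\sin\theta .
\]
Since $K-a\sin\theta\,N_s=\Sigma\pr_t-sv$, we find
\[
\nabla_t=\frac1\Sigma\big(\Ddot_K-a\sin\theta\,\Ddot_N\big)=\pr_t-\frac{sv}\Sigma+\frac{sv(\Delta+u^2)}{\Sigma^2}.
\]
The volume density is $\Sigma\sin\theta$, and so
\begin{align*}
\Sigma\,\squared_s&=\pr_r\Delta\pr_r+\pr_\theta^2+\cot\theta\,\pr_\theta-\Delta^{-1}\Ddot_K^2+\Ddot_N^2\\
&=\RR+\OO_s-2sv\pr_t+\frac{2s^2v^2}\Sigma-\frac{s^2v^2(\Delta+u^2)}{\Sigma^2}.
\end{align*}
Subtracting $2sv\nabla_t$ gives the lemma. \qed

\subsection{Proof of Lemma \ref{lem-factor}}

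Expanding with \eqref{basic} and \eqref{products}, we have
\begin{align*}
\Delta(R_++1/\qb)(R_--1/\qb)&=\RR-\Delta'R_--2r\pr_t-\frac{2K}\qb,\\
(S_++u/\qb)(S_--u/\qb)&=\OO_1-2v\pr_t-1+\frac{2a\sin\theta\,N}\qb &&(s=1),\\
\Rh_-E&=\RR-\Delta'R_-+2r\pr_t-2-\frac{6K}\qb+\frac{6\Delta'}\qb-\frac{12\Delta}{\qb^2},\\
\Sh_-\Sh_+&=\OO_1+2v\pr_t+1+\frac{6a\sin\theta\,N}\qb+\frac{12v}\qb-\frac{12u^2}{\qb^2} &&(s=1),\\
\Sh_+\Sh_-&=\OO_2-2v\pr_t-2+\frac{6a\sin\theta\,N}\qb+\frac{6v}\qb-\frac{6u^2}{\qb^2} &&(s=2).
\end{align*}
In each of the three sums, $K$ and $N$ combine through $(K-a\sin\theta\,N)/\qb=q\pr_t$. The first two lines give \eqref{fac0}. Since $\Delta'+2v=2(q-M)$ and $\Delta+u^2=q\qb-M(q+\qb)+Q^2$,
\[
\frac{\Delta'+2v}\qb-\frac{2(\Delta+u^2)}{\qb^2}=\frac{2(Mq-Q^2)}{\qb^2}=-\frac13h\nu .
\]
Hence the third and fourth lines add up to $\TT_1-2h\nu$, which is \eqref{fac1}. The third and fifth add up to $\TT_2-h\nu+3\Delta'/\qb-6\Delta/\qb^2$, which is \eqref{fac2}. \qed

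\end{document}
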